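\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\op}{{\rm op}}
\newcommand{\m}{\mathfrak{m}}

\title{Tame categories without quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the representation type of every spectroid that has no irreducible morphisms, over an algebraically closed field. Such a category is tame if and only if it is a directed union of finite full subcategories that become quotients of clannish algebras once their nodes are split. We also prove a barcode theorem over an arbitrary tame spectroid: a pointwise finite-dimensional representation with zero top and zero socle is a direct sum of representations that are uniserial apart from layers of length two. As applications, we list the tame dense posets, and we show that a densely threaded quiver with relations is virtually tame exactly when its finite full subcategories are special biserial.
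\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{History}

Let $k$ be an algebraically closed field. A \emph{spectroid} is a small Hom-finite $k$-linear category whose objects are pairwise non-isomorphic and have local endomorphism algebras \cite{GR97}. Finite spectroids are the same as basic finite-dimensional algebras. Each of these is tame or wild \cite{D80}, and the usual methods for deciding which case holds begin with a quiver and relations.

An infinite spectroid need not be generated by its irreducible morphisms, and it may have none. This happens exactly when its radical $J$ satisfies $J=J^2$, and we then call it \emph{quiverless}. The first example is the real line, whose pointwise finite-dimensional representations are classified by barcodes \cite{CB15}. Other examples are the continuous quivers of type $\mathbb A$ in \cite{IRT}, the posets $\mathbb R^n$ of multiparameter persistence, and all other dense posets. The representation type of infinite posets is among the open topics in the survey \cite{BBS26}.

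Building on \cite{BvR14}, Paquette, Rock and Y{\i}ld{\i}r{\i}m studied categories obtained by replacing the arrows of a quiver with linearly ordered sets and imposing relations \cite{PRY}. They defined virtual tameness through finite subcategories and proved that special biserial relations are sufficient for it. Two questions remain. Which continuous categories are tame, if no description by threads is assumed? And does tameness by itself force a barcode theorem?

The closest precedent for our answer is a theorem of Drozd \cite{D91}: among pure noetherian algebras, which are complete and have no minimal submodules, the tame ones are the nodal ones. Those algebras are generated topologically by arrows, and their radical filtration is separated. In a quiverless spectroid that filtration is constant, and the lines from which the category is built have to be constructed.

\subsection*{Outline and contributions}

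We call a spectroid \emph{tame} if all its finite full subcategories are tame. In Section~\ref{sec:flags} we count flags along infinite chains of subrepresentations and obtain a quadratic inequality (Proposition~\ref{prop:flag}). All our structural results come from this inequality.

In Section~\ref{sec:barcode} we prove a decomposition theorem for all tame spectroids, quiverless or not. A \emph{bar} is a non-zero representation with zero top whose subrepresentations are linearly ordered, except that two non-isomorphic simples may sit side by side (Definition~\ref{def:bar}).

\begin{thm}[Theorem~\ref{thm:barcode} and Corollary~\ref{cor:observable}]
Let $\A$ be a tame spectroid.
\begin{enumerate}
\item Every pointwise finite-dimensional representation with zero top and zero socle is uniquely a direct sum of bars.
\item If $\A$ is quiverless, then modulo semisimple representations every pointwise finite-dimensional representation is a direct sum of bars.
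\end{enumerate}
\end{thm}

For the real line, (2) is the barcode in the observable category of Chazal, Crawley-Boevey and de Silva \cite{CCS16}.

In Section~\ref{sec:germs} we apply this theorem to the radicals of the representable projectives. We find that at most two lines leave each object, at most two arrive, and lines never merge. In Section~\ref{sec:main} we turn these lines into a presentation by a clannish algebra in the sense of \cite{CB89}. A \emph{node} is an object through which every composite of two radical morphisms vanishes, and to \emph{split} it is to replace it by a source and a sink. Our main result is the following.

\begin{thm}[Theorem~\ref{thm:main}]
A quiverless spectroid is tame if and only if every finite set of objects lies in a finite full subcategory that becomes a quotient of a clannish algebra once the nodes are split.
\end{thm}

No presentation, grading, directedness or countability is assumed. In particular, strings and bands are the only source of tameness for quiverless spectroids. Section~\ref{sec:apps} makes the result explicit in two cases. A \emph{semichain} is a poset in which each element is incomparable with at most one other.

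\begin{thm}[Theorems~\ref{thm:threads} and~\ref{thm:posets}]
The following statements hold.
\begin{enumerate}
\item A finite quiver with every arrow densely threaded, modulo a weakly admissible ideal, is virtually tame if and only if all its finite full subcategories are special biserial.
\item A dense poset is tame if and only if it is obtained from semichains by gluing pairs of least elements and pairs of greatest elements.
\end{enumerate}
\end{thm}

\subsection*{Future work}

Over a tame quiverless spectroid, we describe the finitely presented representations exactly and the other pointwise finite-dimensional ones modulo semisimples. We do not classify the latter up to isomorphism. That would require a theory of infinite strings along the lines constructed here.

\subsection*{Preliminaries and conventions}

Throughout, $\A$ is a spectroid with radical $J$. A \emph{representation} is a covariant $k$-linear functor from $\A$ to finite-dimensional vector spaces. The only exception is that injective envelopes are taken among all $k$-linear functors. The pointwise dual $D$ is a duality with the representations of $\A^\op$. For a set $E$ of objects, $\A(E)$ is the full subcategory on $E$ and $M|_E$ is the restriction of $M$ to it.

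An \emph{element} of $M$ is a vector $v\in M(x)$ for some $x$. It generates a subrepresentation $\gen v$ with radical $Jv$, and $v\notin Jv$ if $v\ne0$. The socle $\soc M$ consists of the elements killed by $J$. We say that $M$ is \emph{topless} if $JM=M$ and \emph{socle-free} if $\soc M=0$. A non-zero $M$ is \emph{uniform} if any two non-zero subrepresentations meet, and \emph{hollow} if it is not a sum of two proper ones. The duality exchanges topless with socle-free and uniform with hollow. By Nakayama's lemma, a finitely generated topless representation is zero.

Every representation is a direct sum of indecomposables with local endomorphism rings \cite[Theorem 1.1]{BCB20}. The decomposition is unique by the Krull--Remak--Schmidt--Azumaya theorem.

\section{Tame spectroids and flags}\label{sec:flags}

\begin{definition}
The spectroid $\A$ is \emph{tame} if $\A(E)$ is of finite or tame representation type for every finite $E$. Otherwise, it is \emph{wild}.
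\end{definition}

This notion is self-dual. Induction from $\A(E)$ to $\A$ is fully faithful, and every finitely presented representation is induced from some finite $E$. So the definition measures the complexity of the finitely presented representations.

\begin{lemma}\label{lem:avoid}
Let $E$ be finite. A non-zero socle-free representation has a non-zero subrepresentation vanishing on $E$. Dually, a non-zero topless representation has a non-zero quotient vanishing on $E$. In particular, both have infinite support and infinite length.
\end{lemma}

\begin{proof}
Choose a non-zero subrepresentation $T$ with $\dim T|_E$ minimal. If $0\ne v\in T(x)$ with $x\in E$, then $Jv$ is non-zero and $\dim (Jv)|_E<\dim T|_E$, a contradiction.
\end{proof}

The next lemma is the standard parameter count for tame algebras; compare \cite{CB95}.

\begin{lemma}\label{lem:count}
Let $(Y_F)_{F\in Z}$ be an algebraic family of $d$-dimensional modules over a tame algebra. If every set $\{F'\in Z\mid Y_{F'}\cong Y_F\}$ has dimension at most $h$, then $\dim Z\le h+d$.
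\end{lemma}

\begin{proof}
A $d$-dimensional module has at most $d$ indecomposable summands. By tameness, finitely many families $(M_t)_{t\in T}$ with $\dim T\le d$ therefore contain all $d$-dimensional modules up to isomorphism. For each family, the constructible set $\{(F,t)\mid Y_F\cong M_t\}$ has dimension at most $h+d$. The projections of these sets cover $Z$.
\end{proof}

\begin{proposition}\label{prop:flag}
Let $\A$ be tame and let $X$ be a finitely generated representation. Suppose that $X$ contains $U=U_1^{r_1}\oplus\cdots\oplus U_t^{r_t}$, where each $U_l$ is non-zero and socle-free. Let $e$ be the dimension of the image of the restriction map $\End(X)\to\Hom(U,X)$. Then
\[r_1^2+\cdots+r_t^2\le 2e.\]
\end{proposition}

\begin{proof}
Let $X$ be generated by its values on a finite set $E_0$. For finite $E\supseteq E_0$, the algebras $\End(X|_E)$ embed in the finite-dimensional algebra $\End(X|_{E_0})$, and they decrease as $E$ grows. They stabilize at some $E_1$, and then $\End(X)\to\End(X|_{E_1})$ is an isomorphism.

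Fix $s\ge1$. By Lemma~\ref{lem:avoid}, there are chains
\[U_l\supseteq T_l^1\supsetneq T_l^2\supsetneq\cdots\supsetneq T_l^{s}\supsetneq T_l^{s+1}=0\]
with $T_l^1$ vanishing on $E_1$. Choose a finite $E\supseteq E_1$ on which the strict inclusions remain strict. Let $n$ be a multiple of $s$. Let $Z$ be the variety of tuples $F$ of flags $F_l^1\subset\cdots\subset F_l^s=k^{nr_l}$ with $\dim F_l^a=anr_l/s$, so that
\[\dim Z=\tfrac12\left(1-\tfrac1s\right)n^2\sum_l r_l^2.\]
Using $U^n=\bigoplus_l U_l\otimes k^{nr_l}\subseteq X^n$, put
\[K_F=\Big(\bigoplus_l\sum_a T_l^a\otimes F_l^a\Big)\Big|_E,\qquad Y_F=(X^n|_E)/K_F.\]
In the subquotient $(T_l^a/T_l^{a+1})|_E\otimes k^{nr_l}$, the module $K_F$ induces the subspace $(T_l^a/T_l^{a+1})|_E\otimes F_l^a$. Hence $F\mapsto K_F$ is an injective morphism to a Grassmannian.

Let $\psi:Y_F\to Y_{F'}$ be an isomorphism. Both $K_F$ and $K_{F'}$ vanish on $E_1$, so $\psi|_{E_1}$ extends to an automorphism $\alpha$ of $X^n$. Since $X^n|_E$ is generated on $E_1$, the map $\alpha$ induces $\psi$. Thus $K_{F'}$ lies in the orbit of $K_F$ under $\operatorname{Aut}(X^n)$. The dimension of this orbit is the codimension of the subalgebra $\{\alpha\mid\alpha K_F\subseteq K_F\}$ of $\End(X^n)$. That subalgebra contains every endomorphism vanishing on $U^n$, so its codimension is at most $en^2$.

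Lemma~\ref{lem:count} gives $\dim Z\le en^2+n\dim X|_E$. Divide by $n^2$, let $n\to\infty$, and then let $s\to\infty$.
\end{proof}

\begin{corollary}\label{cor:uniform}
If $\A$ is tame, every non-zero socle-free representation has a uniform subrepresentation.
\end{corollary}

\begin{proof}
Otherwise, a non-zero cyclic subrepresentation $X$ would contain direct sums of more than $2\dim\End(X)$ non-zero subrepresentations.
\end{proof}

\section{Barcode decomposition theorem}\label{sec:barcode}

In this section, $\A$ is any tame spectroid.

\subsection{Garlands and bars}

\begin{definition}\label{def:bar}
A representation is a \emph{garland} if, for any two incomparable subrepresentations $A$ and $B$, the quotients $A/(A\cap B)$ and $B/(A\cap B)$ are simple and non-isomorphic. A \emph{bar} is a non-zero topless garland.
\end{definition}

Subquotients and duals of garlands are garlands. It is immediate that a bar is hollow and that a non-zero socle-free garland is uniform.

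\begin{example}
Over $\mathbb R$, the bars are the interval representations whose interval has no least element. Order $\mathbb R\times\{+,-\}$ by letting $(s,\epsilon)<(t,\delta)$ when $s<t$. The constant representation of this poset is a bar that is not uniserial.
\end{example}

The next lemma is modelled on Nazarova's result \cite{N75} that a poset of subspaces placed beside a long chain is tame only if it is a semichain.

\begin{lemma}\label{lem:three}
A uniform socle-free representation $M$ has no finitely generated subrepresentations $A_0,A_1,A_2$ with both of the following properties.
\begin{enumerate}[(i)]
\item $A_0(z_0)=A_1(z_0)=A_2(z_0)\neq0$ for some object $z_0$.
\item If $i\ne j$ and $(i,j)\neq(1,2)$, there is no monomorphism $A_i\to A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose they exist. By (i), each $\tau:A_i\to A_j$ has an eigenvalue $\lambda$ at $z_0$, and then $\tau-\lambda:A_i\to M$ has a non-zero kernel. Intersect these kernels as $\tau$ runs through bases of the finite-dimensional spaces $\Hom(A_i,A_j)$. Since $M$ is uniform, we obtain a non-zero $U\subseteq A_0\cap A_1\cap A_2$ on which every $\tau$ acts as a scalar. If $\tau$ is not a monomorphism, its kernel meets $U$ and the scalar is zero.

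Now $X=A_0^3\oplus A_1^2\oplus A_2^2$ contains $U^7$. By (ii), the restrictions of endomorphisms of $X$ to $U^7$ form a space of dimension at most $9+4+4+4=21$. Proposition~\ref{prop:flag} gives $49\le42$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:garland}
Every uniform socle-free representation is a garland. Dually, every hollow topless representation is a bar.
\end{proposition}

\begin{proof}
Let $M$ be uniform and socle-free. We first prove, for subrepresentations $A$ and $B$, that
\begin{equation}\label{eq:colength}
A\not\subseteq B\quad\Longrightarrow\quad B/(A\cap B)\text{ has finite length.}
\end{equation}
Take $v\in A(z)\setminus B(z)$, and put $B'=B+Jv$ and $C=(A\cap B)+Jv\neq 0$. Then $B'/C\cong B/(A\cap B)$. Also $v\notin B'$, because $1-\gamma$ is invertible for $\gamma\in J(z,z)$. Choose $z_0\ne z$ in the support of $C$.

Suppose that $B'/C$ has infinite length. Then there are $C\subseteq C_0\subsetneq C_1\subsetneq C_2\subseteq B'$ such that $C_0,C_1,C_2$ agree at $z$ and at $z_0$. Choose $z_i$ with $C_{i-1}(z_i)\ne C_i(z_i)$ for $i=1,2$. Let $A_0,A_1,A_2$ be generated by the values of $C_0+\gen v$, $C_1$, $C_2$, respectively, on $\{z,z_0,z_1,z_2\}$. They agree at $z_0$, and their dimensions at $z,z_1,z_2$ show that condition (ii) of Lemma~\ref{lem:three} holds. This contradiction proves \eqref{eq:colength}.

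Now suppose that an incomparable pair $A,B$ violates Definition~\ref{def:bar}, and put $C=A\cap B\ne0$. By \eqref{eq:colength}, the quotient $(A+B)/C$ has finite length. If $B/C$, say, is not simple, choose $A_0=A$ and $C\subsetneq A_1\subsetneq A_2=B$. If $A/C\cong B/C$ is simple, choose three distinct $A_i$ strictly between $C$ and $A+B$. In both cases $A_i\not\subseteq A_j$ whenever $i\ne j$ and $(i,j)\ne(1,2)$.

For each $i$, take $j$ and $v\in A_i\setminus A_j$. By \eqref{eq:colength}, $\gen v\cap A_j$ has finite colength in $A_j$. So $\gen v$ has finite colength in $A+B$, and $A_i$ is finitely generated. The $A_i$ agree with $C$ at all but finitely many objects, so they satisfy (i) of Lemma~\ref{lem:three} at some $z_0$.

To obtain (ii), and hence a contradiction, we show that a monomorphism $\tau:A_i\to A_j$ forces $A_i\subseteq A_j$. Let $\lambda\ne0$ be an eigenvalue of $\tau$ at $z_0$ and let $\nu=\tau-\lambda:A_i\to M$. The kernel of $\nu$ is non-zero, so it has infinite support. Therefore $\dim(\nu A_i)(z)<\dim A_j(z)$ for infinitely many $z$. By \eqref{eq:colength} we have $\nu A_i\subseteq A_j$, and so $A_i=(\tau-\nu)A_i\subseteq A_j$.
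\end{proof}

\subsection{The decomposition}

\begin{lemma}\label{lem:lift}
If $M\to Q$ is an epimorphism onto a bar, then some bar contained in $M$ maps onto $Q$.
\end{lemma}

\begin{proof}
A descending chain of subrepresentations stabilizes at each object. By Zorn's lemma, there is a minimal $W\subseteq M$ mapping onto $Q$. Since $Q$ is hollow and topless, minimality shows that $W$ is too. Apply Proposition~\ref{prop:garland}.
\end{proof}

\begin{theorem}\label{thm:barcode}
Over a tame spectroid, every topless socle-free representation is a direct sum of bars, uniquely up to isomorphism.
\end{theorem}

\begin{proof}
It suffices to show that such a representation $M$ is a bar when it is indecomposable. By Corollary~\ref{cor:uniform}, some $M(x)$ has an element $v$ with $\gen v$ uniform. Among these elements, choose one whose annihilator $\ann(v)\subseteq\A(x,-)$ is minimal. This is possible because, along a strictly descending chain of annihilators, the subspaces of $M(x)$ that they kill increase strictly.

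Extend the inclusion of $\gen v$ in its injective envelope to $M$, and let $Q$ be the image. Then $Q$ is uniform, socle-free and topless, so it is a bar. By Lemma~\ref{lem:lift}, a bar $W\subseteq M$ maps onto $Q$. It is socle-free, hence uniform. Lift $v\in Q(x)$ to $w\in W(x)$. Then $\ann(w)\subseteq\ann(v)$, and equality holds by minimality. The kernel of $W\to Q$ therefore meets $\gen w$ trivially, and so it is zero. Thus $M\to Q$ splits and $M\cong Q$.
\end{proof}

Let $\m\subseteq J$ be an ideal with $\m^2=\m$. The representations killed by $\m$ form a Serre subcategory. For the real line and $\m=J$, the quotient category is the observable category \cite{CCS16}; see \cite{HH24} for other posets.

\begin{corollary}\label{cor:observable}
For every representation $M$, the representation
\[M^\circ=\m M/\{v\in\m M\mid\m v=0\}\]
is a direct sum of bars. It is isomorphic to $M$ modulo representations killed by $\m$.
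\end{corollary}

\begin{proof}
Since $\m^2=\m$, we have $\m M^\circ=M^\circ$, and $\m$ kills no non-zero element of $M^\circ$. So $M^\circ$ is topless and socle-free. The last assertion is clear.
\end{proof}

\section{Branches and germs}\label{sec:germs}

In this section, $\A$ is tame and quiverless. Since $J=J^2$, every $Jv$ is topless and every $M/\soc M$ is socle-free. Non-zero quotients and non-zero topless subrepresentations of bars are bars. By Lemma~\ref{lem:avoid}, each bar has a non-zero socle-free quotient vanishing on any given finite set.

\begin{lemma}\label{lem:order}
Let $C$ be a topless subrepresentation of a garland $G$.
\begin{enumerate}
\item If $v$ is an element of $G$ outside $C$, then $C\subseteq Jv$. In particular, $C$ is comparable with every subrepresentation of $G$.
\item If $C/C_0$ is non-zero and socle-free, then $G/C_0$ is socle-free.
\end{enumerate}
\end{lemma}

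\begin{proof}
As $C$ has no simple quotient, it is comparable with $\gen v$. So $C\subseteq\gen v$ and $C=JC\subseteq Jv$. For (2), apply (1) to $C/C_0\subseteq G/C_0$.
\end{proof}

\subsection{The lines at an object}

Two bars are \emph{equivalent} if they have isomorphic non-zero quotients. This relation is transitive because bars are hollow. The class of a bar is its \emph{germ}.

\begin{definition}
Put $R_x=J(x,-)$. By Theorem~\ref{thm:barcode}, $R_x/\soc R_x$ is a direct sum of bars. Their germs are the \emph{out-germs} of $x$. The \emph{in-germs} of $x$ are its out-germs in $\A^\op$. Two distinct objects are \emph{partners} if they share an out-germ or an in-germ.
\end{definition}

\begin{proposition}\label{prop:germs}
The following statements and their duals hold.
\begin{enumerate}
\item $R_x/\soc R_x$ is a direct sum of at most two bars, which are inequivalent if there are two.
\item A germ is an out-germ of at most two objects. If it is an out-germ of two, neither of them has another out-germ.
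\end{enumerate}
\end{proposition}

\begin{proof}
Take distinct objects $x_1,\ldots,x_m$, and select finitely many bars in a decomposition of each $R_{x_i}/\soc R_{x_i}$. Let $r_g$ be the total number selected with germ $g$. They have a common non-zero socle-free quotient $U_g$ vanishing at all the $x_i$. Factoring out a subrepresentation of each $R_{x_i}$, we obtain a quotient $X$ of $\bigoplus_i\A(x_i,-)$ with $JX=\bigoplus_gU_g^{r_g}$. It is generated by the one-dimensional spaces $X(x_i)$, so $\dim\End(X)\le m$. By Proposition~\ref{prop:flag},
\[\sum_g r_g^2\le 2m.\]
The case $m=1$ gives (1). A germ shared by three objects would give $9\le6$. A germ shared by two objects, one of which has another, would give $5\le4$.
\end{proof}

For each out-germ $g$ of $x$, use Lemma~\ref{lem:lift} to fix a bar $G_{x,g}\subseteq R_x$ whose image in $R_x/\soc R_x$ is the corresponding summand. We call it a \emph{branch} of $x$. Multiplying $R_x=\sum_gG_{x,g}+\soc R_x$ by $J$ gives
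\begin{equation}\label{eq:branches}
R_x=\sum_gG_{x,g}.
\end{equation}
If a bar is a quotient of $R_x$, then one of the branches maps onto it, so its germ is an out-germ of $x$. This applies to $Jw$, if it is non-zero, for any element $w\in G(x)$ of a bar $G$.

\begin{lemma}\label{lem:extend}
Let $G$ be a bar.
\begin{enumerate}
\item If $G$ is socle-free and $\pi:R_x\to G$ is not surjective, there is $v\in G(x)$ with $\pi(r)=rv$ for all $r$.
\item If $C\subsetneq G$ is a bar whose germ is an out-germ of $x$, then $C=Jv$ for some $v\in G(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Extend $\pi$ to a map from $\A(x,-)$ to the injective envelope of $G$. It is given by an element $v$. The representation $G+\gen v$ is uniform and socle-free, hence a garland. If $v\notin G$, Lemma~\ref{lem:order}(1) gives $G\subseteq Jv=\pi(R_x)$, a contradiction.

(2). Choose a non-zero socle-free quotient $C/C_0$ that is also a quotient of $R_x$. By Lemma~\ref{lem:order}(2), we may apply (1) to $G/C_0$. This gives $v\in G(x)$ with $Jv+C_0=C$. Since $C$ is hollow, $Jv=C$.
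\end{proof}

The next lemma produces zero relations. It plays a role similar to the changes of generators for biserial algebras in \cite{VC98}.

\begin{lemma}\label{lem:straight}
Let $G$ be a bar and $w\in G(y)$. Let $h$ be an out-germ of $y$, and suppose that $Jw$ is non-zero with germ different from $h$. Then $G_{y,h}\,uw=0$ for some automorphism $u$ of $y$.
\end{lemma}

\begin{proof}
Put $C=Jw/\soc(Jw)$. The map $r\mapsto rw$ induces $R_y/\soc R_y\to C$. Precompose it with the projection to the summand with germ $h$, and let $\pi:R_y\to C$ be the resulting map. It is not surjective, because $C$ has a different germ. By Lemma~\ref{lem:extend}(1), there is $\gamma\in J(y,y)$ such that $\pi(r)$ is the class of $r\gamma w$ for all $r$. For $r\in G_{y,h}$, it is also the class of $rw$. So $G_{y,h}(1-\gamma)w$ lies in $\soc(Jw)$. Being topless, it is zero.
\end{proof}

We say that $w\in G(y)$ is \emph{straight} if it is killed by every branch of $y$, except the branch equivalent to $Jw$ when $Jw\ne0$. Since $y$ has at most two branches, every element of a bar becomes straight after multiplication by an automorphism of $y$.

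\subsection{Joining the lines}

For a bar $G$ and $0\ne w\in G(y)$, let $G^w$ be the quotient of $G/Jw$ by its socle. It is a socle-free bar, which we think of as the part of $G$ strictly above $w$. Its dual is a bar over $\A^\op$, whose germ we denote by $\iota(G,w)$. This germ depends only on $G$ and $Jw$.

\begin{lemma}\label{lem:ingerm}
The germ $\iota(G,w)$ is an in-germ of $y$.
\end{lemma}

\begin{proof}
Put $H=G/Jw$ and choose $\varphi\in DH(y)$ with $\varphi(w)\neq0$. Let $K\subseteq H$ be the subrepresentation orthogonal to $\gen\varphi$. As $w\notin JK$, Lemma~\ref{lem:order}(1) gives $JK=0$. So $DH/\gen\varphi\cong DK$ is semisimple. The radical $D(G^w)$ of $DH$ therefore lies in $\gen\varphi$. Being topless, it equals $\varphi J$, which is a quotient of $J(-,y)$.
\end{proof}

Recall that $y$ is a \emph{node} if $J(y,z)J(x,y)=0$ for all $x,z$.

\begin{lemma}\label{lem:partners}
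Suppose that $y$ is not a node and has a partner $y'$. Then $y'$ is not a node, and $y,y'$ share both an out-germ and an in-germ.
\end{lemma}

\begin{proof}
By duality, we may assume that they share an out-germ $g$, which is then the only out-germ of $y$. By \eqref{eq:branches}, there are a branch $G$ of some object and $w\in G(y)$ with $Jw\ne0$. The bar $Jw\subsetneq G$ has germ $g$. Lemma~\ref{lem:extend}(2) gives $w'\in G(y')$ with $Jw'=Jw$. Hence $y'$ is not a node, and $\iota(G,w)=\iota(G,w')$ is an in-germ of both objects.
\end{proof}

Let $E$ be finite and let $W$ be a bar. Every submodule of $W|_E$ is the restriction of a subrepresentation of $W$, so $W|_E$ is a garland. Its top is therefore multiplicity-free of length at most two. We call the members of a minimal generating set of elements of $W|_E$ \emph{$E$-generators} of $W$. There are at most two, and they lie at distinct objects. If there are two, say $w$ and $w'$, then $Jw=Jw'$ by Lemma~\ref{lem:order}(1), and their objects share an in-germ by Lemma~\ref{lem:ingerm}. In all cases, an $E$-generator $w$ satisfies
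\begin{equation}\label{eq:first}
Jv\subseteq Jw\qquad\text{for all }x\in E\text{ and }v\in W(x).
\end{equation}

The last lemma of this section says that lines do not merge.

\begin{lemma}\label{lem:merge}
Let $W,W'$ be bars whose germs are out-germs of objects of $E$, and let $w,w'$ be respective $E$-generators. Then $W$ and $W'$ are equivalent in each of the following cases.
\begin{enumerate}
\item $\iota(W,w)=\iota(W',w')$.
\item $Jw$ and $Jw'$ are non-zero and equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
We find socle-free quotients $Q$ of $W$ and $Q'$ of $W'$ with a common non-zero subrepresentation $U$. In case (1), take $Q=W^w$ and $Q'=(W')^{w'}$. Their duals have a common non-zero quotient, which gives $U$. Both vanish on $E$ by \eqref{eq:first}. In case (2), let $U$ be a common non-zero socle-free quotient of $Jw$ and $Jw'$, and factor $W,W'$ by the corresponding kernels. The quotients $Q,Q'$ are socle-free by Lemma~\ref{lem:order}(2), and they contain $U$ properly.

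Since $Q$ and $Q'$ are uniform, both embed over $U$ in its injective envelope. Their sum is a garland by Proposition~\ref{prop:garland}. By Lemma~\ref{lem:order}(1) and symmetry, we may assume $Q\subseteq Q'$. If $Q\ne Q'$, Lemma~\ref{lem:extend}(2) gives $Q=Jv$ with $v\in Q'(x)$ and $x\in E$. In case (1), $v=0$. In case (2), $Jv\subseteq U\subsetneq Q$ by \eqref{eq:first}. Both are impossible, so $Q=Q'$.
\end{proof}

\section{Classification theorem}\label{sec:main}

\subsection{Clannish algebras and nodes}

We need the following case of a definition from \cite{CB89}.

\begin{definition}
Let $Q$ be a finite quiver in which some loops are called \emph{special} and the other arrows \emph{ordinary}. Let $Z$ be a set of paths, each consisting of two ordinary arrows. Assume that
\begin{enumerate}[(C1)]
\item at most two arrows start, and at most two end, at each vertex;
\item for each ordinary arrow $a$, there is at most one arrow $b$ such that $ba$ is a path outside $Z$, and at most one arrow $c$ such that $ac$ is a path outside $Z$.
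\end{enumerate}
The quotient of $kQ$ by $Z$ and the relations $\varepsilon^2=\varepsilon$, for $\varepsilon$ special, is called a \emph{clannish algebra}.
\end{definition}

A clannish algebra may be infinite-dimensional. Its finite-dimensional indecomposable modules are string and band modules, and in particular its finite-dimensional quotients are tame or of finite type \cite{CB89}. An explicit list of the modules is given in \cite[Main Theorem]{BTCB}, after replacing each $\varepsilon$ by $\varepsilon-\mu$ for a scalar $\mu\ne0,1$.

We split nodes as in \cite{MV80}; compare the inessential gluings of \cite{DZ13}. Let $E$ be finite. For a node $y\in E$ of $\A$, introduce two symbols $y^+$ and $y^-$. For any other $y\in E$, put $y^+=y^-=y$. The \emph{split algebra} $\widetilde\A(E)$ has these symbols as vertices and has the same radical as $\A(E)$, with $f\in J(x,y)$ regarded as a morphism $x^+\to y^-$. The multiplication is well defined because composites through nodes vanish.

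We view $\A(E)$ as a subalgebra of $\widetilde\A(E)$, with $e_y=e_{y^+}+e_{y^-}$ at each node. Every $\A(E)$-module $M$ is the restriction of an $\widetilde\A(E)$-module: at a node $y$, place $(\operatorname{rad}M)(y)$ at $y^-$ and a complement at $y^+$.

\subsection{The theorem}

\begin{theorem}\label{thm:main}
A quiverless spectroid $\A$ is tame if and only if every finite set $E_0$ of objects lies in a finite set $E$ such that $\widetilde\A(E)$ is a quotient of a clannish algebra.
\end{theorem}

\begin{proof}
Suppose that $\widetilde\A(E)$ is such a quotient. Each indecomposable $\A(E)$-module is the restriction of an indecomposable $\widetilde\A(E)$-module of the same dimension. So $\A(E)$ is tame, and hence so is its full subcategory $\A(E_0)$. This proves sufficiency. For necessity, let $\A$ be tame and fix $E_0$.

\medskip
\emph{Step 1: the set $E$.} For each branch of each object of $E_0$, choose a non-zero quotient vanishing on $E_0$, and add to $E_0$ one object in its support. These supports are infinite and each object has at most two partners. Choosing the new objects one at a time, we can therefore arrange that any two partners in the resulting set $E$ both lie in $E_0$.

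Let $\Gamma$ be the finite set of out-germs of objects of $E$. For $g\in\Gamma$, let $s(g)\subseteq E$ be the set of objects with out-germ $g$. It has one or two elements.

\medskip
\emph{Step 2: generators.} For each $g\in\Gamma$, we shall choose
\begin{itemize}
\item a bar $W_g$ with epimorphisms $p_x:W_g\to G_{x,g}$ for $x\in s(g)$;
\item a set of straight $E$-generators $w_{g,y}\in W_g(y)$, indexed by a subset $t(g)\subseteq E$.
\end{itemize}
The second choice is always possible by Lemma~\ref{lem:straight}. Put $C_g=Jw_{g,y}$, which does not depend on $y\in t(g)$, and put $C_g=0$ if $t(g)$ is empty.

First make these choices for all $g$ with $s(g)=\{x\}$, taking $W_g=G_{x,g}$ and $p_x$ the identity.

Next let $s(g)=\{y,y'\}$, so that $G_{y,g}=R_y$ and $G_{y',g}=R_{y'}$. We specify epimorphisms $R_y\to C\leftarrow R_{y'}$ onto a bar. Suppose that there is $h\in\Gamma$ with $|s(h)|=1$ such that $C_h$ is non-zero with germ $g$. By Lemma~\ref{lem:merge}(2), $h$ is unique. By Lemma~\ref{lem:extend}(2), both $W_h(y)$ and $W_h(y')$ contain elements outside $C_h$, and so $t(h)=\{y,y'\}$. In this case we take $C=C_h$, with the maps $r\mapsto rw_{h,y}$ and $r\mapsto rw_{h,y'}$. If there is no such $h$, we take any common non-zero quotient $C$.

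By Lemma~\ref{lem:lift}, the fibre product $R_y\times_CR_{y'}$ contains a bar $W_g$ mapping onto $C$. Its projections $p_y,p_{y'}$ are surjective because $R_y$ and $R_{y'}$ are hollow. When $h$ exists, we have
\begin{equation}\label{eq:commute}
p_y(w)\,w_{h,y}=p_{y'}(w)\,w_{h,y'}\qquad\text{for every element }w\text{ of }W_g.
\end{equation}

We record a consequence of Step 1:
\begin{equation}\label{eq:separate}
s(g)\cap E_0\ne\emptyset\quad\Longrightarrow\quad t(g)\cap E_0=\emptyset.
\end{equation}
Indeed, $W_g$ then has a quotient that vanishes on $E_0$ but not on $E$. So $t(g)$ contains an object outside $E_0$. This object has no partner in $E$, and hence it is the only member of $t(g)$.

\medskip
\emph{Step 3: the quiver.} Pair $y^+$ with $y'^+$ when $y,y'\in E$ share an out-germ, and $y^-$ with $y'^-$ when they share an in-germ. By Proposition~\ref{prop:germs} and Lemma~\ref{lem:partners}, this divides the vertices of $\widetilde\A(E)$ into classes of size one or two. Let $Q$ have these classes as vertices, with one special loop at each class of size two.

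For $g\in\Gamma$, the set $s(g)^+$ is a class and $t(g)^-$ lies in a class. If $t(g)\neq\emptyset$, add an ordinary arrow $a_g$ from the first class to the second. Define a homomorphism $kQ\to\widetilde\A(E)$ as follows. A trivial path goes to the sum of the idempotents in its class. A special loop goes to one of those two idempotents. The arrow $a_g$ goes to
\[b_g=\sum_{x\in s(g)}\ \sum_{y\in t(g)}\sigma_x\,p_x(w_{g,y}),\]
where the signs $\sigma_x=\pm1$ are opposite on the two members of $s(g)$ if there are two.

The image contains all the vertex idempotents, and hence every $p_x(w_{g,y})$. By \eqref{eq:branches}, these elements generate each $R_x|_E$, so they span the radical of $\widetilde\A(E)$ modulo its square. The homomorphism is therefore surjective.

The ordinary arrows starting at a class correspond to distinct out-germs of its members. By Lemmas~\ref{lem:ingerm} and~\ref{lem:merge}(1), those ending at a class give distinct in-germs of its members. By Proposition~\ref{prop:germs}, there are at most two of each kind, and at most one of each kind at a class of size two. This proves (C1).

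\medskip
\emph{Step 4: relations.} Let $Z$ consist of all paths $a_ga_h$, except those for which the middle class has size one and $C_h$ is non-zero with germ $g$. In such an exceptional path, $h$ determines $g$, and $g$ determines $h$ by Lemma~\ref{lem:merge}(2). At a class of size two, an ordinary arrow can be continued outside $Z$ only by the special loop. This proves (C2).

It remains to show that $b_gb_h=0$ for $a_ga_h\in Z$. If $C_h=0$, then $J$ kills each $w_{h,y}$, and hence kills $b_h$. Assume that $C_h\ne0$.

If the middle class is $\{y\}$, the germ of $C_h$ differs from $g$. As $w_{h,y}$ is straight, $G_{y,g}$ kills it and its images $p_x(w_{h,y})$. The components of $b_g$ lie in $G_{y,g}$, so $b_gb_h=0$.

If the middle class is $\{y,y'\}$, then $t(h)\subseteq\{y,y'\}\subseteq E_0$. By \eqref{eq:separate} and Step 1, $|s(h)|=1$. The germ of $C_h$ is $g$, the only out-germ of $y$ and $y'$. So \eqref{eq:commute} applies, and
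\[b_gb_h=\pm\sum_{z\in t(g)}\big(p_y(w_{g,z})\,w_{h,y}-p_{y'}(w_{g,z})\,w_{h,y'}\big)=0.\]
Thus $\widetilde\A(E)$ is a quotient of the clannish algebra defined by $Q$ and $Z$.
\end{proof}

\begin{corollary}\label{cor:strings}
Let $\A$ be tame and quiverless.
\begin{enumerate}
\item Every finitely presented indecomposable representation is obtained from a string or band module over some $\widetilde\A(E)$, by restriction to $\A(E)$ followed by induction to $\A$.
\item If no two objects are partners, every finite full subcategory of $\A$ is special biserial.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $E_0$ contain the objects in a presentation of $M$, and take $E$ as in the theorem. Then $M$ is induced from $M|_E$, which is indecomposable and is the restriction of an indecomposable $\widetilde\A(E)$-module.

For (2), carry out Steps 2 to 4 for any finite $E$ without splitting nodes. Step 1 and the splitting were needed only for classes of size two. We get a surjection $kQ/\gen Z\to\A(E)$ with no special loops, satisfying (C1) and (C2). Delete arrows until those remaining give a basis of the radical modulo its square. The result is a special biserial presentation.
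\end{proof}

\section{Examples and applications}\label{sec:apps}

\subsection{Thread quivers}

We recall the setting of \cite{PRY}. Let $Q$ be a finite quiver. Each arrow $\alpha$ is replaced by a linearly ordered set $\overline{\mathcal P}_\alpha$, its \emph{thread}, whose least and greatest elements are attached to the source and target of $\alpha$. The path category $\mathcal C$ is generated by morphisms $\eta_{y,x}:x\to y$ for $x<y$ in a thread, with $\eta_{z,y}\eta_{y,x}=\eta_{z,x}$. An ideal $\mathcal I$ is \emph{weakly admissible} if it lies in the ideal generated by these morphisms and $\A=\mathcal C/\mathcal I$ is Hom-finite with local endomorphism algebras. Then $\A$ is a spectroid.

Virtual tameness in \cite{PRY} is the tameness of certain algebras attached to partitions of the threads into finitely many intervals. Each of these is a quotient of some $\A(E)$. Conversely, $\A(E)$ is a full subcategory of the algebra attached to any partition in which the objects of $E$ are singleton cells. So virtual tameness agrees with tameness in our sense.

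A poset is \emph{dense} if there is an element strictly between any $x<y$. For dense threads, we obtain a converse to the sufficient condition in \cite[Section 6.2]{PRY}, at the level of finite subcategories.

\begin{theorem}\label{thm:threads}
Suppose that every thread is dense and that $\mathcal I$ is weakly admissible. Then $\A$ is virtually tame if and only if all its finite full subcategories are special biserial.
\end{theorem}

\begin{proof}
Special biserial algebras are tame or of finite type \cite{WW85}. Conversely, let $\A$ be tame. It is quiverless by density. By Corollary~\ref{cor:strings}(2) and duality, it suffices to show that no bar $U$ is a quotient of both $R_x$ and $R_{x'}$ with $x\ne x'$.

For each of the finitely many threads leaving $x$, the morphisms $\eta_{y,x}$ along it generate a subrepresentation of $R_x$, and these sum to $R_x$. Since $U$ is hollow, it is a quotient of one of them. So $U$ is generated by its values on an interval $(x,z]$ in the interior of one thread, with $z$ as close to $x$ as we wish. Likewise, it is generated on an interval $(x',z']$, and we may take the two intervals disjoint. Every morphism entering $(x,z]$ from outside factors through $x$. Hence $U$ is generated by $U(x)$, which is impossible for a non-zero topless representation.
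\end{proof}

\subsection{Dense posets}

The incidence category of a poset is quiverless exactly when the poset is dense. Note that a semichain is a linearly ordered sum of antichains of size one or two, which we call its \emph{layers}.

\begin{theorem}\label{thm:posets}
A dense poset $P$ is tame if and only if it is a union of subposets $L_i$ such that
\begin{enumerate}
\item each $L_i$ is a semichain, and any two comparable elements lie in a common $L_i$;
\item an element lying in more than one $L_i$ lies in exactly two, and is the least element of both or the greatest element of both.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the $L_i$ exist and that $E\subseteq P$ is finite. Form a quiver whose vertices are the layers of the sets $L_i\cap E$, with an ordinary arrow between consecutive layers of each. At each layer of size two, add a special loop and set the composite of the ordinary arrows through it equal to zero. This defines a clannish algebra. It maps onto the incidence algebra of $E$ by signed sums, as in Step 3 of the proof of Theorem~\ref{thm:main}. So $P$ is tame.

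Conversely, let $P$ be tame. The support of a branch is an upward closed semichain without minimal elements. Call an element \emph{inner} if it is neither minimal nor maximal, or equivalently not a node. An inner $y$ lies in the support of a branch, so $P_{>y}$ is a semichain and $R_y$ is a bar. Dually, $P_{<y}$ is a semichain.

If $y$ has a partner $y'$, then $y'$ is inner and shares both germs with $y$, by Lemma~\ref{lem:partners}. The support of a non-zero quotient of $R_y$ has upward closure $P_{>y}$. Hence $P_{>y'}=P_{>y}$, and dually $P_{<y'}=P_{<y}$. Let $L(y)$ consist of the elements comparable with $y$, together with its partner if there is one. Then $L(y)$ is a semichain.

Let $x<y$ be inner. An element of $P_{>x}$ incomparable with $y$ has the same strict upper bounds as $y$, so it is the partner of $y$. Thus $L(x)\subseteq L(y)$, and equality follows by duality. Consequently, each inner element lies in exactly one of the sets $L(y)$. Let the $L_i$ be these sets, together with the isolated points of $P$. Density gives (1).

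For (2), we may assume by duality that the element $x$ is minimal. Two elements in the support of a branch of $x$ have a common inner lower bound. So the inner elements of that support all lie in the same $L_i$. It follows that $x$ lies in at most two of the $L_i$, and that it has two out-germs if it lies in two. In that case, suppose that $x$ is not the least element of $L(y)$, where $x<y$. Then its layer contains some $x'\ne x$. The interval $(x,y]=(x',y]$ supports a bar that is a quotient of both $R_x$ and $R_{x'}$. This contradicts Proposition~\ref{prop:germs}(2).
\end{proof}

Thus the connected tame dense posets are zigzags and cycles of dense chains, in which any points other than the gluing points may be doubled.

\subsection{Categories without threads}

A tame quiverless spectroid need not contain an unbranched thread.

\begin{example}
Let $\sigma$ be any fixed-point-free involution of the set $\mathbb Q$. Take its orbits as objects. Let $J(x,y)$ have as a basis the symbols $\eta_{q,p}$ with $p\in x$, $q\in y$ and $p<q$. Set $\eta_{r,q'}\eta_{q,p}=\eta_{r,p}$ if $q=q'$, and set it equal to zero otherwise. Adjoining identities gives a quiverless spectroid. Its finite full subcategories are gentle, so it is tame. Every object has two out-germs and two in-germs: the line crosses itself at each of its points.
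\end{example}

\end{document}
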